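\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\aeff}{\boldsymbol{a}_{\mathrm{eff}}}
\newcommand{\neff}{\nu_{\mathrm{eff}}}

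\begin{document}

\title{A short proof of the Edwards-Wilkinson limit of the random heat equation in dimensions three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gu, Ryzhik and Zeitouni proved that the heat equation in $d\ge3$ with a weak Gaussian potential, correlated in space and time, homogenizes and has Edwards-Wilkinson fluctuations. We give a short, self-contained proof. The fluctuation is the final value of a martingale, and once the noise is restricted to a time window of fixed length, its quadratic variation is an average of finitely dependent terms. The same proof covers every coupling constant for which the effective variance is finite.
\end{abstract}

\section{Introduction}

This paper is about the large scale behavior of the equation
\begin{equation}\label{e.main}
\partial_tu=\frac12\Delta u+\lambda V(t,x)u,\qquad x\in\R^d,\ d\ge3,
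\end{equation}
where $\lambda>0$ and $V$ is a mollification of a space-time white noise $dW$:
\[
V(t,x)=\int_{\R^{d+1}}\phi(t-s)\psi(x-y)\,dW(s,y).
\]
The mollifiers $\phi,\psi\in\C_c^\infty$ are non-negative and not identically zero. The function $\phi$ vanishes outside $[0,1]$, while $\psi$ is even and vanishes for $|x|>1/2$. We write $\Pb$ and $\E$ for the law of the noise and its expectation. The covariance
\[
R(t,x)=\E[V(0,0)V(t,x)]=\int_\R\phi(t+s)\phi(s)\,ds\int_{\R^d}\psi(x+y)\psi(y)\,dy
\]
is even in each argument, vanishes for $|t|\ge1$, and satisfies $0\le R\le R(0,0)$.

Given $u_0\in\C_b(\R^d)$, let $u$ be the Feynman-Kac solution of \eqref{e.main} with $u(0,x)=u_0(\eps x)$, and put
\[
u_\eps(t,x)=u(t/\eps^2,x/\eps).
\]
The limit $\eps\to0$ is described by four quantities that depend only on $d,\lambda,\phi,\psi$. The constants $c_1,c_2$ and the symmetric positive definite matrix $\aeff$ are defined in Proposition~\ref{p.tilt}, and the effective variance $\neff^2\in(0,\infty]$ in \eqref{e.nu}.

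\begin{theorem}\label{t.main}
There is $\lambda_0=\lambda_0(d,\phi,\psi)>0$ such that $\neff<\infty$ for $0<\lambda<\lambda_0$. Whenever $\neff<\infty$, the following holds for all $t>0$ and $g\in\C_c^\infty(\R^d)$. As $\eps\to0$,
\begin{equation}\label{e.lln}
e^{-c_1t/\eps^2-c_2}\int_{\R^d}u_\eps(t,x)g(x)\,dx\to\int_{\R^d}\bar u(t,x)g(x)\,dx
\end{equation}
in probability, and
\begin{equation}\label{e.clt}
\frac{e^{-c_1t/\eps^2-c_2}}{\eps^{d/2-1}}\int_{\R^d}\big(u_\eps(t,x)-\E[u_\eps(t,x)]\big)g(x)\,dx\Rightarrow\int_{\R^d}\cU(t,x)g(x)\,dx
\end{equation}
in distribution, where $\bar u$ and $\cU$ solve
\begin{alignat}{2}
\partial_t\bar u&=\tfrac12\nabla\cdot\aeff\nabla\bar u,&\qquad\bar u(0,x)&=u_0(x),\label{e.hom}\\
\partial_t\cU&=\tfrac12\nabla\cdot\aeff\nabla\cU+\lambda\neff\bar u\dot W,&\qquad\cU(0,x)&=0.\label{e.ew}
\end{alignat}
\end{theorem}

For small $\lambda$ this is the theorem of Gu, Ryzhik and Zeitouni \cite[Theorem 1.1]{GRZ}, with the same constants (Remark~\ref{r.constants}). The condition $\neff<\infty$ describes exactly the range in which the variance in \eqref{e.clt} stays bounded (Remark~\ref{r.sharp}).

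\subsection{Background and related problems}

The convergence of the average of $u_\eps$ is due to Mukherjee \cite{Muk}, and a related limit for the KPZ equation to Magnen and Unterberger \cite{MU}. The proof in \cite{GRZ} writes the fluctuation as a stochastic integral, cuts it into blocks on two mesoscopic scales, and checks the Lindeberg condition through an estimate on four paths. These paths follow a tilted Wiener measure. It is analyzed by means of a Markov chain of path increments, its regeneration times, an invariance principle and a local limit theorem. The same chain underlies the corrector expansion in \cite{DGRZ} and the two-dimensional result in \cite{Kot}.

When $V$ is white in time, the tilting disappears. In that case Cosco, Nakajima and Nakashima \cite{CNN} obtained the Edwards-Wilkinson limit in the whole $L^2$ regime, from the martingale central limit theorem and a local limit theorem for polymers. Lygkonis and Zygouras \cite{LZ} treated the lattice polymer by truncating its chaos expansion; see also \cite{CC}. For a potential correlated in time, \cite{GRZ} points to the blow-up of $\neff$ as the natural threshold, but to our knowledge only small $\lambda$ had been treated.

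From \cite{GRZ} we keep the tilted measure, the stochastic integral, and the observation that the integrand depends mostly on the recent noise. What we need of these is proved below. The argument then differs in three ways.

First, we prove a law of large numbers for the quadratic variation, as is done in \cite{CN,CNN}. We do so after restricting the integrand to a window of the noise of \emph{fixed} length $L$. All moments are then trivially bounded, times more than $L$ apart are independent, and the error is controlled by monotone convergence in the formula for $\neff$. No blocks and no estimates on four paths are needed.

Second, the limit theorem for the tilted path and the constants $c_1,c_2,\aeff$ all come from one Feynman-Kac semigroup in continuous time. We use Hopf's oscillation argument \cite{Hopf} and Nagaev's spectral method \cite{Nag}. The transfer operators of \cite{Muk,GRZ} are its discrete time relatives. Regeneration times and the invariance principle are not needed.

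Third, the smallness of $\lambda$ serves only to show that $\neff<\infty$. For this we condition on alternate unit pieces of one path, a device familiar from lattice Gibbs fields \cite{DT}, and apply Khas'minskii's expansion \cite{Kha}. This replaces the local limit theorem and the tail estimate for the intersection time.

Beyond It\^o calculus and basic weak convergence, we quote only the Dambis-Dubins-Schwarz theorem and the perturbation theorem for a simple isolated eigenvalue.

\medskip
{\bf Organization of the paper.} Section~\ref{s.prelim} contains the stochastic integral and its second moment. Section~\ref{s.proof} deduces Theorem~\ref{t.main} from two propositions on the tilted Brownian motion, which are proved in Sections~\ref{s.tilt} and~\ref{s.inter}.

\section{Preliminaries: a stochastic integral and its variance}\label{s.prelim}

We assume that $\int\phi=\int\psi=1$. In general, with $\nu_0=\int\phi\int\psi$, one normalizes the mollifiers, replaces $\lambda$ by $\lambda\nu_0$, and multiplies the resulting $\neff$ by $\nu_0$. We fix $t$ and $g$, write $T=t/\eps^2$, and take $\eps$ so small that $T\ge1$.

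Let $B$ be a two-sided standard Brownian motion with $B_0=0$, independent of $W$, with expectation $\E_B$. The tilted measure $\hP_T$ is defined by
\[
H_T=\frac{\lambda^2}2\int_{[0,T]^2}R(s-u,B_s-B_u)\,ds\,du,\qquad
\zeta_T=\log\E_B[e^{H_T}],\qquad
\hE_T[F]=\E_B[Fe^{H_T-\zeta_T}].
\]
To a continuous path $\omega:I\to\R^d$, where $I=[0,T]$ or $I=\R$, we attach the function
\[
\Phi_\omega(s,y)=\int_I\phi(p-s)\psi(\omega_p-y)\,dp.
\]
Note that $\Phi_\omega(s,\cdot)$ involves only the part of $\omega$ in $[s,s+1]$, and that
\begin{equation}\label{e.Phi}
0\le\Phi_\omega\le\|\psi\|_\infty,\qquad\int_{\R^d}\Phi_\omega(s,y)\,dy\le1.
\end{equation}
For $a<b$, define the overlap of two paths and the stochastic exponential of one path by
\begin{align*}
\cR_{a,b}(\omega,\omega')&=\int_a^b\!\int_{\R^d}\Phi_\omega\Phi_{\omega'}\,dy\,ds,\\
\cE_{a,b}(\omega)&=\exp\Big\{\lambda\int_a^b\!\int_{\R^d}\Phi_\omega\,dW-\frac{\lambda^2}2\cR_{a,b}(\omega,\omega)\Big\}.
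\end{align*}
By \eqref{e.Phi}, we have $0\le\cR_{a,b}\le(b-a)\|\psi\|_\infty$.

We also need the tilted path pinned near the origin at a time close to $s$. Its law $\bP_{T,s}$, a measure on paths $\omega:[0,T]\to\R^d$, is given by
\begin{equation}\label{e.pin}
\bE_{T,s}[F(\omega)]=\int_0^T\!\int_{\R^d}\hE_T[F(z+B-B_p)]\,\phi(p-s)\psi(z)\,dz\,dp.
\end{equation}
The total mass is at most one, and equals one when $0\le s\le T-1$. Applied to a function of two paths $\omega,\omega'$, the symbol $\bE_{T,s}$ refers to the product measure. With $G(\omega)=u_0(\eps\omega_0)g(\eps\omega_T)$, set
\[
Z_L(s,y)=\bE_{T,s}\big[G(y+\omega)\,\cE_{s-L,s}(y+\omega)\big],\qquad1\le L\le\infty.
\]
The field $Z_L(s,\cdot)$ depends only on the noise in the time window $[s-L,s]$. The next lemma is a form of \cite[Lemma 2.1]{GRZ}.

\begin{lemma}\label{l.rep}
We have
\begin{equation}\label{e.X}
X_\eps:=\frac{e^{-\zeta_T}}{\eps^{d/2-1}}\int_{\R^d}\big(u_\eps(t,x)-\E[u_\eps(t,x)]\big)g(x)\,dx
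=\lambda\eps^{d/2+1}\int_{-1}^T\int_{\R^d}Z_\infty(s,y)\,dW(s,y).
\end{equation}
\end{lemma}

\begin{proof}
Integrate the Feynman-Kac formula against $g$ and reverse the direction of the Brownian path. Since the starting point is distributed by the Lebesgue measure, this gives
\[
\int_{\R^d}u_\eps(t,x)g(x)\,dx=\eps^d\int_{\R^d}\E_B\Big[G(x+B)\exp\Big\{\lambda\int_0^TV(p,x+B_p)\,dp\Big\}\Big]dx.
\]
The function $\Phi_{x+B}(s,\cdot)$ vanishes for $s\notin[-1,T]$. The exponent above is $\lambda\int\Phi_{x+B}\,dW$, which for fixed $B$ is Gaussian with variance $2H_T$. Hence
\begin{equation}\label{e.FK}
e^{-\zeta_T}\int_{\R^d}u_\eps(t,x)g(x)\,dx=\eps^d\int_{\R^d}\hE_T\big[G(x+B)\,\cE_{-1,T}(x+B)\big]dx.
\end{equation}
By It\^o's formula,
\[
\cE_{-1,T}(\omega)=1+\lambda\int_{-1}^T\int_{\R^d}\cE_{-\infty,s}(\omega)\Phi_\omega(s,y)\,dW(s,y).
\]
Insert this in \eqref{e.FK}. The term $1$ produces the mean. In the other term we may exchange the integrals, because the measure $|G(x+B)|\,dx\,d\hP_T$ is finite and, by \eqref{e.Phi}, the integrand is bounded in $L^2(\Pb\otimes ds\,dy)$ uniformly in the path. Finally, the substitution $z=x+B_p-y$ shows that
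\[
\int_{\R^d}\hE_T\big[\Phi_{x+B}(s,y)F(x+B)\big]dx=\bE_{T,s}[F(y+\omega)].
\]
Taking $F=G\,\cE_{-\infty,s}$ yields \eqref{e.X}.
\end{proof}

The data $u_0$ and $g$ enter the variance through the function
\[
\Gamma(x_0,x_1,x_0',x_1')=\int_{\R^d}u_0(y+x_0)g(y+x_1)u_0(y+x_0')g(y+x_1')\,dy,
\]
which is continuous and bounded by $\|u_0\|_\infty^2\|g\|_2^2$.

\begin{lemma}\label{l.var}
For $1\le L\le L'\le\infty$,
\[
\eps^d\int_{\R^d}\E[Z_L(s,y)Z_{L'}(s,y)]\,dy
=\bE_{T,s}\Big[\Gamma(\eps\omega_0,\eps\omega_T,\eps\omega_0',\eps\omega_T')\,e^{\lambda^2\cR_{s-L,s}(\omega,\omega')}\Big].
\]
\end{lemma}

\begin{proof}
For fixed paths, the Gaussian average of $\cE_{s-L,s}(y+\omega)\,\cE_{s-L',s}(y+\omega')$ is $\exp\{\lambda^2\cR_{s-L,s}(\omega,\omega')\}$, which does not depend on $y$. The integral of $\eps^dG(y+\omega)G(y+\omega')$ over $y$ is the factor $\Gamma$.
\end{proof}

\section{Proof of Theorem~\ref{t.main}}\label{s.proof}

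The following proposition holds for every $\lambda>0$. Its proof is in Section~\ref{s.tilt}.

\begin{proposition}\label{p.tilt}
There are constants $c_1,c_2$, a symmetric matrix $\aeff\ge0$, and a law $\hP_\infty$ of a continuous path $(B_s)_{s\in\R}$ with $B_0=0$ and stationary increments, with the following properties.
\begin{itemize}
\item[(i)] As $T\to\infty$, we have $\zeta_T=c_1T+c_2+o(1)$.
\item[(ii)] There is a constant $C$ such that $C^{-1}\hE_T[F]\le\hE_\infty[F]\le C\,\hE_T[F]$ for all $T>0$ and all $F\ge0$ that depend only on $B|_{[0,T]}$.
\item[(iii)] Let $0<r<t$, $s=r/\eps^2$, $T=t/\eps^2$ and $L<\infty$. Under $\hP_T$, the triple
\[
\big(\eps B_s,\ \eps(B_T-B_s),\ (B_{s+u}-B_s)_{|u|\le L}\big)
\]
converges in law as $\eps\to0$. The components of the limit are independent, and their laws are $N(0,r\aeff)$, $N(0,(t-r)\aeff)$ and that of $(B_u)_{|u|\le L}$ under $\hP_\infty$.
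\end{itemize}
\end{proposition}

Define $\bP_{\infty,s}$ by \eqref{e.pin}, with $\hE_\infty$ in place of $\hE_T$ and with both $p$ and the time of the path ranging over $\R$. This is a probability measure. Put
\begin{equation}\label{e.nu}
\nu_L^2=\bE_{\infty,s}\big[e^{\lambda^2\cR_{s-L,s}(\omega,\omega')}\big],\qquad\neff=\nu_\infty.
\end{equation}
By stationarity, $\nu_L$ does not depend on $s$. It is finite for $L<\infty$, and $1\le\nu_L\uparrow\neff$ by monotone convergence. The second proposition is proved in Section~\ref{s.inter}.

\begin{proposition}\label{p.finite}
The matrix $\aeff$ is positive definite for every $\lambda>0$. There is $\lambda_0=\lambda_0(d,\phi,\psi)>0$ such that $\neff<\infty$ for $\lambda<\lambda_0$.
\end{proposition}

\subsection*{Convergence of the quadratic variation}

Let $\bar g$ solve \eqref{e.hom} with initial condition $g$, and set
\[
\sigma^2=\int_0^t\!\int_{\R^d}|\bar u(r,y)\bar g(t-r,y)|^2\,dy\,dr,\qquad
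\|Z\|_\eps^2=\eps^{d+2}\int_{-1}^T\int_{\R^d}Z(s,y)^2\,dy\,ds.
\]
By Duhamel's formula, the right side of \eqref{e.clt} is a centered Gaussian variable of variance $\lambda^2\neff^2\sigma^2$. The stochastic integral in \eqref{e.X} has quadratic variation $\lambda^2\|Z_\infty\|_\eps^2$. The next two lemmas will show that the latter converges to the former.

\begin{lemma}\label{l.trunc}
If $\neff<\infty$, then $\E\|Z_\infty-Z_L\|_\eps^2\le C(\neff^2-\nu_L^2)$, with $C$ independent of $\eps$ and $L$.
\end{lemma}

\begin{proof}
Expanding the square and using Lemma~\ref{l.var}, we get
\[
\eps^d\int_{\R^d}\E|Z_\infty(s,y)-Z_L(s,y)|^2\,dy
\le\|\Gamma\|_\infty\,\bE_{T,s}\Big[e^{\lambda^2\cR_{s-L,s}}\big(e^{\lambda^2\cR_{-\infty,s-L}}-1\big)\Big].
\]
By Proposition~\ref{p.tilt}(ii), we may replace $\hE_T$ by $\hE_\infty$ for each of the two paths, at the cost of a constant. Next, extend the paths, and the range of $p$ in \eqref{e.pin}, from $[0,T]$ to $\R$. This can only increase $\Phi_\omega$ and $\Phi_{\omega'}$, and hence the expectation, which becomes $\neff^2-\nu_L^2$. It remains to integrate in $s$ and use $\eps^2(T+1)\le2t$.
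\end{proof}

\begin{lemma}\label{l.window}
For every $\lambda>0$ and $L<\infty$, we have $\|Z_L\|_\eps^2\to\nu_L^2\sigma^2$ in $L^2(\Pb)$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Write $\|Z_L\|_\eps^2=\eps^2\int_{-1}^Tq(s)\,ds$, where $q(s)=\eps^d\int Z_L(s,y)^2\,dy$.

\emph{Step 1: the variance.} The exponent of $\cE_{s-L,s}$ is Gaussian with variance at most $\lambda^2L\|\psi\|_\infty$. Thus $\|\cE_{s-L,s}\|_{L^4(\Pb)}\le C_L$ for every path, and the Minkowski and Jensen inequalities give
\begin{align*}
\|q(s)\|_{L^2(\Pb)}&\le\eps^d\int_{\R^d}\|Z_L(s,y)\|_{L^4(\Pb)}^2\,dy\\
&\le C_L^2\,\eps^d\int_{\R^d}\bE_{T,s}[G(y+\omega)^2]\,dy\le C_L^2\|u_0\|_\infty^2\|g\|_2^2.
\end{align*}
Since $q(s)$ and $q(s')$ are independent for $|s-s'|>L$, the variance of $\|Z_L\|_\eps^2$ is $O(\eps^4T)=O(\eps^2)$.

\emph{Step 2: the mean.} Fix $r\in(0,t)$ and let $s=r/\eps^2$. For small $\eps$, the measure $\bP_{T,s}$ is the law of $\omega=z+B-B_{s+\theta}$, where $B$ has law $\hP_T$ and $(\theta,z)$ is independent of $B$ with density $\phi(\theta)\psi(z)$. By Proposition~\ref{p.tilt}(iii), the triple
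\[
\big(\eps\omega_0,\ \eps\omega_T,\ (\omega_{s+u})_{-L\le u\le1}\big)
\]
converges in law to a triple with independent components. The first two are $N(0,r\aeff)$ and $N(0,(t-r)\aeff)$, and the third is the restriction to $[-L,1]$ of a path with law $\bP_{\infty,0}$. The same holds jointly for two independent copies. The integrand in Lemma~\ref{l.var} is a fixed bounded continuous function of the two triples, so
\[
\E[q(r/\eps^2)]\to\nu_L^2\int_{\R^d}|\bar u(r,y)\bar g(t-r,y)|^2\,dy.
\]
By Step 1, $\E[q]$ is uniformly bounded. Integrating in $r$ gives $\E\|Z_L\|_\eps^2\to\nu_L^2\sigma^2$.
\end{proof}

\subsection*{Proof of the central limit theorem \eqref{e.clt}}

Assume that $\neff<\infty$. By the triangle inequality,
\[
\big|\|Z_\infty\|_\eps-\neff\sigma\big|\le\|Z_\infty-Z_L\|_\eps+\big|\|Z_L\|_\eps-\nu_L\sigma\big|+(\neff-\nu_L)\sigma.
\]
Let $\eps\to0$ and then $L\to\infty$. Lemmas~\ref{l.trunc} and~\ref{l.window} show that $\|Z_\infty\|_\eps\to\neff\sigma$ in probability.

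The Dambis-Dubins-Schwarz theorem \cite[Chapter V, \S1]{RY} states that a continuous martingale starting from zero is, on an enlarged probability space, a standard Brownian motion evaluated at its quadratic variation. Hence $X_\eps=\mathsf B^\eps(\lambda^2\|Z_\infty\|_\eps^2)$ for a standard Brownian motion $\mathsf B^\eps$. The modulus of continuity of $\mathsf B^\eps$ has a law independent of $\eps$, so $X_\eps-\mathsf B^\eps(\lambda^2\neff^2\sigma^2)\to0$ in probability. Therefore $X_\eps\Rightarrow N(0,\lambda^2\neff^2\sigma^2)$. By Proposition~\ref{p.tilt}(i), this is \eqref{e.clt}.\qed

\subsection*{Proof of the homogenization limit \eqref{e.lln}}

Take the expectation in \eqref{e.FK} to get
\[
e^{-\zeta_T}\int_{\R^d}u_\eps(t,x)g(x)\,dx=\int_{\R^d}\hE_T[u_0(x-\eps B_T)]g(x)\,dx+\eps^{d/2-1}X_\eps.
\]
The last term tends to zero in probability. By Proposition~\ref{p.tilt}(iii), $\eps B_T\Rightarrow N(0,t\aeff)$, so the first term tends to $\int\bar u(t,x)g(x)\,dx$. Proposition~\ref{p.tilt}(i) now gives \eqref{e.lln}. Together with Proposition~\ref{p.finite}, this proves Theorem~\ref{t.main}.\qed

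\begin{remark}\label{r.sharp}
The field $Z_L(s,y)$ is the conditional expectation of $Z_\infty(s,y)$ given the noise in $[s-L,s]$. Hence $\E[X_\eps^2]\ge\lambda^2\E\|Z_L\|_\eps^2\to\lambda^2\nu_L^2\sigma^2$ for every finite $L$. If $\neff=\infty$ and $\sigma>0$, the variance of $X_\eps$ therefore diverges.
\end{remark}

\begin{remark}\label{r.constants}
The constants are those of \cite{GRZ}. There too, $c_1,c_2$ are determined by (i), and $\aeff$ is the limiting covariance of the tilted path. The stationary chain of \cite{GRZ} and $\hP_\infty$ are both the limit of $\hP_T$ away from the endpoints, and this limit is invariant under time reversal because $H_T$ is. Let $R_\psi=\psi*\psi$ and $R_\phi(u_1,u_2)=\int_0^\infty\phi(s-u_1)\phi(s-u_2)\,ds$. Reversing time in \eqref{e.nu} gives
\begin{align*}
\neff^2&=\int_{\R^{2d}}\int_{[0,1]^2}\hE_\infty\big[e^{\lambda^2J}\big]\prod_{i=1}^2\phi(s_i)\psi(x_i)\,ds_i\,dx_i,\\
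J&=\int_{[-1,\infty)^2}R_\phi(u_1,u_2)R_\psi\big(x_1-x_2+B^1_{u_1}-B^1_{-s_1}-B^2_{u_2}+B^2_{-s_2}\big)\,du_1\,du_2,
\end{align*}
with independent $B^1,B^2$. This is \cite[(5.6)]{GRZ}.
\end{remark}

\section{The tilted Brownian motion}\label{s.tilt}

\subsection{A Feynman-Kac semigroup}

The last unit of the Brownian path,
\[
Y_s=(B_s-B_{s-u})_{0\le u\le1},
\]
is a Markov process in $\Omega=\{w\in\C([0,1];\R^d):w(0)=0\}$, and $Y_1$ is independent of $Y_0$. Let $\beta=\lambda^2R(0,0)$ and $v(w)=\lambda^2\int_0^1R(u,w(u))\,du$, so that $0\le v\le\beta$. The symmetry and the support of $R$ give
\begin{equation}\label{e.H}
H_T=\lambda^2\int_0^T\!\int_0^{\min(s,1)}R(u,B_s-B_{s-u})\,du\,ds,
\end{equation}
and consequently
\begin{equation}\label{e.Hv}
H_T\le\int_0^Tv(Y_s)\,ds\le H_T+\beta\quad(T>0),\qquad H_T=H_1+\int_1^Tv(Y_s)\,ds\quad(T\ge1).
\end{equation}
We work in the Banach space of bounded Borel functions $f:\Omega\to\mathbb C$, with the supremum norm. For a bounded Borel function $F$ of $B|_{[0,\tau]}$, define the operator
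\[
S_\tau^Ff(w)=\E_B\Big[F\exp\Big\{\int_0^\tau v(Y_s)\,ds\Big\}f(Y_\tau)\,\Big|\,Y_0=w\Big].
\]
The conditioning just fixes the path on $[-1,0]$. We write $S_\tau(k)$ for this operator when $F=e^{ik\cdot B_\tau}$, $k\in\R^d$, and $S_\tau=S_\tau(0)$. By the independence of Brownian increments, $\tau\mapsto S_\tau(k)$ is a semigroup.

\begin{lemma}\label{l.gap}
There are $c_1\ge0$, $\kappa>0$, a function $h$ bounded above and below by positive constants, and a positive linear functional $\pi$ with $\pi(1)=1$, such that the rank one operator $\Pi f=\pi(f)h$ satisfies
\[
\|e^{-c_1\tau}S_\tau-\Pi\|\le Ce^{-\kappa\tau},\qquad\tau\ge0.
\]
In particular, $\Pi^2=\Pi$, $\pi(h)=1$, and $S_\theta\Pi=\Pi S_\theta=e^{c_1\theta}\Pi$ for all $\theta\ge0$.
\end{lemma}

\begin{proof}
Put $\langle f\rangle=\E_B[f(Y_1)]$. Since $Y_1$ is independent of $Y_0$,
\begin{equation}\label{e.sandwich}
\langle f\rangle\le S_1f\le e^\beta\langle f\rangle\qquad\text{for }f\ge0.
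\end{equation}
For a real $f$, let $m_\tau$ and $M_\tau$ be the infimum and the supremum of $S_\tau f/S_\tau1$. The functions
\[
f_-=S_\tau f-m_\tau S_\tau1,\qquad f_+=M_\tau S_\tau1-S_\tau f
\]
are non-negative. Applying the positive operator $S_\theta$ to them shows that the intervals $[m_\tau,M_\tau]$ are nested. Applying \eqref{e.sandwich} to $f_\pm$ and to $S_\tau1$ gives
\[
m_{\tau+1}-m_\tau\ge e^{-\beta}\frac{\langle f_-\rangle}{\langle S_\tau1\rangle},\qquad
M_\tau-M_{\tau+1}\ge e^{-\beta}\frac{\langle f_+\rangle}{\langle S_\tau1\rangle}.
\]
The right sides add up to $e^{-\beta}(M_\tau-m_\tau)$. Thus the intervals shrink by the factor $e^{-\kappa}:=1-e^{-\beta}$ per unit time, to a point that we call $\pi(f)$. The functional $\pi$ is linear and positive, $\pi(1)=1$, and
\begin{equation}\label{e.ratio}
\|S_\tau f/S_\tau1-\pi(f)\|_\infty\le Ce^{-\kappa\tau}\|f\|_\infty.
\end{equation}

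Now take $f=S_\theta1$, which lies between $1$ and $e^{\beta\theta}$. Then $S_{\tau+\theta}1/S_\tau1\to\pi(S_\theta1)$. This limit is multiplicative in $\theta$ and at least one, so it equals $e^{c_1\theta}$ for some $c_1\ge0$. By \eqref{e.ratio}, the function $\log(e^{-c_1\tau}S_\tau1)$ changes by $O(e^{-\kappa\tau})$ between the times $\tau$ and $\tau+\theta$, uniformly for $\theta\in[0,1]$. It therefore converges uniformly, with an error $O(e^{-\kappa\tau})$, to a bounded function $\log h$. Combining this with \eqref{e.ratio} gives the stated bound. The last assertions follow from the semigroup property.
\end{proof}

\begin{lemma}\label{l.fourier}
There is a real symmetric matrix $\aeff$ such that, for every $k\in\R^d$,
\[
e^{-c_1\tau}S_\tau(\eps k)\to e^{-\frac r2k\cdot\aeff k}\,\Pi
\]
in operator norm as $\eps\to0$ and $\eps^2\tau\to r>0$.
\end{lemma}

\begin{proof}
The operator $A(k)=e^{-c_1}S_1(k)$ is an analytic function of $k$, because $B_1$ has all exponential moments. By Lemma~\ref{l.gap}, the number $1$ is a simple eigenvalue of $A(0)$, with eigenprojection $\Pi$, and the rest of the spectrum lies in $\{|z|\le e^{-\kappa}\}$. The perturbation theorem for a simple isolated eigenvalue \cite[Chapter VII, \S1.3]{Kato} then gives the following. For small $k$, the spectrum of $A(k)$ outside $\{|z|<e^{-\kappa/2}\}$ consists of one simple eigenvalue $\rho(k)$. This eigenvalue and its eigenprojection $\Pi_k$ are analytic in $k$, and
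\begin{equation}\label{e.kato}
A(k)^n=\rho(k)^n\Pi_k+O(e^{-\kappa n/2})
\end{equation}
uniformly in $k$. The remainder here is the Cauchy integral of $z^n(z-A(k))^{-1}$ over the circle $|z|=e^{-\kappa/2}$.

Both complex conjugation and the reflection $w\mapsto-w$ turn $A(k)$ into $A(-k)$. Hence $\rho$ is real and even, and
\[
\rho(k)=1-\tfrac12k\cdot\aeff k+o(|k|^2)
\]
for a real symmetric matrix $\aeff$. Write $\tau=n+\theta$ with $n$ an integer and $0\le\theta<1$. By \eqref{e.kato}, $A(\eps k)^n\to e^{-\frac r2k\cdot\aeff k}\Pi$. Since $\|S_\theta(\eps k)-S_\theta\|\le e^\beta\eps|k|$ and $e^{-c_1\theta}S_\theta\Pi=\Pi$, the product $e^{-c_1\tau}S_\tau(\eps k)=e^{-c_1\theta}S_\theta(\eps k)A(\eps k)^n$ has the same limit.
\end{proof}

\subsection{Proof of Proposition~\ref{p.tilt}}

By \eqref{e.Hv}, we have $e^{\zeta_T}=\E_B[e^{H_1}(S_{T-1}1)(Y_1)]$. Lemma~\ref{l.gap} gives (i), with
\[
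c_2=\log\E_B[e^{H_1}h(Y_1)]-c_1.
\]

For a bounded Borel function $F$ of $B|_{[0,\ell]}$, define
\[
\hE_\infty[F]=e^{-c_1\ell}\pi(S_\ell^Fh).
\]
This equals one for $F=1$. If $F\ge0$, then \eqref{e.Hv} shows that
\[
(\inf h)\,e^{\zeta_\ell}\,\hE_\ell[F]\le S_\ell^Fh\le e^\beta(\sup h)\,e^{\zeta_\ell}\,\hE_\ell[F].
\]
Apply $e^{-c_1\ell}\pi$ to these inequalities. The case $F=1$ shows that $\zeta_\ell-c_1\ell$ is bounded, and the general case then gives (ii). The upper bound also shows that $\hE_\infty$ is countably additive, so we have defined a probability measure on paths of length $\ell$. The identities $S_\theta h=e^{c_1\theta}h$ and $\pi S_\theta=e^{c_1\theta}\pi$ say that these measures are consistent and that their increments are invariant under time shifts. They therefore extend to a law $\hP_\infty$ on two-sided paths with stationary increments.

To prove (iii), keep $F$ and $\ell$ fixed and let $\eps^2s\to r\in(0,t)$. By \eqref{e.Hv} and the Markov property,
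\begin{multline*}
\hE_T\Big[e^{i\eps k\cdot B_s}\,F(B_{s+\cdot}-B_s)\,e^{i\eps k'\cdot(B_T-B_{s+\ell})}\Big]\\
=e^{-\zeta_T}\,\E_B\Big[e^{H_1+i\eps k\cdot B_1}\big(S_{s-1}(\eps k)\,S_\ell^F\,S_{T-s-\ell}(\eps k')1\big)(Y_1)\Big].
\end{multline*}
We have $\Pi S_\ell^F\Pi1=e^{c_1\ell}\,\hE_\infty[F]\,h$. So, by Lemma~\ref{l.fourier} and (i), the right side converges to
\[
e^{-\frac r2k\cdot\aeff k}\;\hE_\infty[F]\;e^{-\frac{t-r}2k'\cdot\aeff k'}.
\]
In particular $\aeff\ge0$, and each of $\eps B_s$, $\eps(B_T-B_{s+\ell})$ and $(B_{s+u}-B_s)_{0\le u\le\ell}$ converges in law. The triple is thus tight, and the formula identifies every limit point as the product of the three limits. Apply this to the window $[r/\eps^2-L,r/\eps^2+L]$. The increments within the window are tight, hence negligible once multiplied by $\eps$, and (iii) follows.\qed

\section{Intersection of independent paths}\label{s.inter}

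Let $\cG_b$ be the $\sigma$-algebra generated by the increments of $B$ in $[b,T]$. Proposition~\ref{p.finite} rests on the following bound.

\begin{lemma}\label{l.spread}
Let $0\le a\le b\le T$, $n=\lfloor(b-a)/2\rfloor$ and $c=e^{-2\beta}/3$. For all $k\in\R^d$,
\[
\big|\hE_T\big[e^{ik\cdot(B_b-B_a)}\,\big|\,\cG_b\big]\big|\le e^{-cn\min(|k|^2,1)}.
\]
\end{lemma}

\begin{proof}
Consider the unit intervals $J_j=[a+2j,a+2j+1]$, $0\le j<n$. Condition on all increments of $B$ outside these intervals, which is a finer conditioning than $\cG_b$. The increments in $J_j$ enter \eqref{e.H} only through the part of the integral with $a+2j\le s\le a+2j+2$. That part lies between $0$ and $2\beta$, and involves no other $J_i$. The $n$ pieces of the path are thus conditionally independent, and each has a density at least $e^{-2\beta}$ with respect to the Wiener measure.

It follows that the conditional law of the increment across $J_j$ is a mixture in which the standard Gaussian has weight $e^{-2\beta}$. Its characteristic function is bounded in modulus by
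\[
1-e^{-2\beta}\big(1-e^{-|k|^2/2}\big)\le e^{-c\min(|k|^2,1)}.
\]
Multiplying the $n$ bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.finite}]
Apply Lemma~\ref{l.spread} with $a=0$, $b=T$ and $\eps k$ in place of $k$. Since $\eps B_T\Rightarrow N(0,t\aeff)$, we obtain $k\cdot\aeff k\ge c|k|^2$.

From now on $\lambda\le1$, and $K_0,K$ denote constants that depend only on $d,\phi,\psi$. The Fourier transform $\hat\psi$ is bounded and integrable. By Fourier inversion and Lemma~\ref{l.spread}, every $\cG_b$-measurable random point $x$ satisfies
\begin{equation}\label{e.decay}
\hE_T\big[\psi(x-(B_b-B_a))\,\big|\,\cG_b\big]\le\int_{\R^d}|\hat\psi(k)|\,e^{-cn\min(|k|^2,1)}\,\frac{dk}{(2\pi)^d}\le K_0(1+b-a)^{-d/2}.
\end{equation}

Take $s=L$ in \eqref{e.nu}, and let $T=L+1$. The overlap $\cR_{0,L}$ and the pinning involve only the increments in $[0,T]$. Proposition~\ref{p.tilt}(ii) thus gives
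\begin{equation}\label{e.nuL}
\nu_L^2\le C\,\bE_{T,L}\big[e^{\lambda^2\cR_{0,L}(\omega,\omega')}\big],
\end{equation}
with $C$ independent of $L$. Freeze the second path $\omega'$, as well as the parameters $z$ and $p\in[L,T]$ of the first path $\omega=z+B-B_p$. For $b\le L$, the restriction of $\omega$ to $[b,T]$ is $\cG_b$-measurable, and so is
\[
D(b)=\int_{\R^d}\Phi_\omega(b,y)\Phi_{\omega'}(b,y)\,dy.
\]
We claim that
\begin{equation}\label{e.D}
\hE_T[D(a)\,|\,\cG_b]\le K(1+b-a)^{-d/2},\qquad0\le a\le b\le L.
\end{equation}
For $b-a<1$ this follows from \eqref{e.Phi}. For $b-a\ge1$, note that $\Phi_\omega(a,y)$ is an average of $\psi(\omega_b-y-(B_b-B_{a'}))$ over $a'\in[a,a+1]$. By \eqref{e.decay}, its conditional expectation is at most $K_0(b-a)^{-d/2}$, uniformly in $y$. Since $\int\Phi_{\omega'}(a,y)\,dy\le1$, the claim follows.

Now expand the exponential of $\lambda^2\cR_{0,L}=\lambda^2\int_0^LD(s)\,ds$. In the $m$-th term, put $s_{m+1}=L$, condition successively on $\cG_{s_2},\dots,\cG_{s_{m+1}}$, and use \eqref{e.D} each time:
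\begin{align*}
\hE_T\big[e^{\lambda^2\cR_{0,L}}\big]
&=\sum_{m\ge0}\lambda^{2m}\int_{0<s_1<\dots<s_m<L}\hE_T[D(s_1)\cdots D(s_m)]\,ds_1\cdots ds_m\\
&\le\sum_{m\ge0}\Big(\lambda^2K\int_0^\infty(1+s)^{-d/2}\,ds\Big)^m=\sum_{m\ge0}\Big(\frac{2K\lambda^2}{d-2}\Big)^m.
\end{align*}
The series converges for $\lambda<\lambda_0:=\min\{1,\sqrt{(d-2)/(2K)}\}$, and its sum does not depend on $L,\omega',z,p$. By \eqref{e.nuL}, $\neff=\sup_{L<\infty}\nu_L$ is finite.
\end{proof}

\end{document}
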